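# Virtual knots: the exact genus of connected sums, unique factorization, and the complexity of recognition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kauffman and Manturov bounded the genus of a connected sum of virtual knots from below, and showed that virtual links are algorithmically recognizable. We replace their inequality by an exact formula. We show that the monoid of long virtual knots is the product of the classical knot monoid and a free monoid. We also show that virtual link equivalence is elementary recursive, and that genus, classicality and triviality lie in NP ∩ coNP.

## 1. Introduction

We work in the PL category with oriented links. The genus $g(K)$ of a virtual link is the least total genus of a closed oriented surface carrying a diagram of it. Kauffman and Manturov [KM] proved two main results.

* Every connected sum satisfies $g(K_1\#K_2)\ge g(K_1)+g(K_2)-1$, without the $-1$ if a summand is classical. A trivial connected sum has trivial summands.
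* Equivalence of virtual links is decidable.

A connected sum depends on choices, which are recorded by *long virtual knots*. These are Gauss diagrams on an oriented interval, modulo Reidemeister moves. They form a monoid $\mathcal L$ under concatenation. Write $\widehat A$ for the closure of $A\in\mathcal L$. The connected sums of $K_1$ and $K_2$ are exactly the knots $\widehat{A_1A_2}$ with $\widehat{A_i}=K_i$. A nontrivial element of $\mathcal L$ is *prime* if it is not a product of two nontrivial elements.

Let $\gamma(A)$ be the least genus of a surface with one boundary circle that carries a diagram of $A$ with both ends on the boundary. Let $h(A)$ be the least genus when there are two boundary circles, with one end on each. Then $\gamma(A)\ge g(\widehat A)$, and $A$ is classical exactly when $\gamma(A)=0$. Put $\epsilon=\gamma-h$.

### Previous results

The strongest related results I know are the following.

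* Nakamura, Nakanishi, Satoh and Wada [NNSW] studied $\gamma$ and $h$. They observed that both are subadditive and that $\epsilon\in\{0,1\}$.
* Korablev and Matveev [KoM, M2] proved that the nontrivial prime summands of a closed virtual knot are unique. This does not record trivial summands or the order of summands.
* Manturov and Chrisman [Ch] proved that if $A,B,C,D\in\mathcal L$ are non-classical primes and $AB=CD$ is non-classical, then $A=C$ and $B=D$. Turaev [Tu] proved unique factorization for spherical knotoids, the case $h=0$. Existence and uniqueness of prime decompositions of long virtual knots is posed as a problem in [FIKM, §8.5.2].
* Ichihara, Nishimura and Tani [INT] proved that classicality of virtual knots is in NP.

### New results

Draw $A_1,A_2$ on surfaces with one boundary circle, glue the surfaces, and thicken. In the neck, insert $\beta\beta^{-1}$, where $\beta$ is a pure two-strand braid in the annulus $S^1\times I$. Cut between $\beta$ and $\beta^{-1}$. We call the resulting pair $(A_1',A_2')$ a *twist* of $(A_1,A_2)$. The trivial braid is allowed.

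A twist depends only on $A_1,A_2,\beta$, and it preserves $\widehat{A_1A_2}$. It preserves each $\gamma(A_i)$, because it is invertible and only adds a collar to the surface. It preserves each $\widehat{A_i}$, because the braid can be undone in a thickened capping disc.

**Theorem A.**

1. For all $A,B\in\mathcal L$, we have $h(AB)=h(A)+h(B)$ and $\epsilon(AB)=\max(\epsilon(A),\epsilon(B))$. If $\epsilon(A)=1$, then $g(\widehat A)=\gamma(A)$.
2. If $A_1,A_2$ are non-classical, then
$$g(\widehat{A_1A_2})=\gamma(A_1)+\gamma(A_2)-\delta,$$
where $\delta=1$ if some twist has $\epsilon(A_1')=\epsilon(A_2')=1$, and $\delta=0$ otherwise.
3. Let $A_1,\dots,A_n$ be non-classical, with $n\ge3$, and suppose exactly $m$ of them have $\epsilon=1$. Then
$$g(\widehat{A_1\cdots A_n})=\sum_i\gamma(A_i)-\max(m-1,0).$$

Omitting classical factors loses nothing. They are local knots, and so do not change the genus by [KM].

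**Corollary.** The knot $\widehat{AB}$ is trivial if and only if one of $A,B$ is the trivial *long* knot and the other has trivial closure.

*Proof.* Suppose $\widehat{AB}$ is trivial. By A(2), one factor is classical. Both closures are trivial by [KM], and a classical long knot with trivial closure is trivial. The converse is clear. ∎

For example, take any $n\ge2$ nontrivial long knots with trivial closures, such as the halves of the Kishino knot. By A(1), they and their twists have $\epsilon=0$. Their sum therefore has genus exactly $\sum\gamma(A_i)\ge n$. The inequality of [KM] gives no information here.

**Theorem B.** We have $\mathcal L\cong\mathcal C\times\mathcal F$, where $\mathcal C$ is the monoid of classical knots and $\mathcal F$ is the free monoid on the non-classical primes.

This solves the problem of [FIKM] for concatenation. It follows that $\mathcal L$ is cancellative. It also follows that $AB=BA$ if and only if $A=JE^p$ and $B=J'E^q$ for some $E\in\mathcal L$, some classical $J,J'$ and some $p,q\ge0$.

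**Theorem C.**

1. The following problems about a virtual link diagram are in NP ∩ coNP: whether the link has a given genus, whether it is classical, and whether it is trivial.
2. Equivalence of virtual links is elementary recursive. That is, it is decidable in time bounded by a tower of exponentials of fixed height.

Sections 2–4 develop the cut-and-paste method of [Ku1, KM, M2]. Theorem C is proved by reduction to theorems of Lackenby [L] and Kuperberg [Ku2].

## 2. Walls

Let $F$ be a compact connected oriented surface. A homeomorphism of thickened surfaces is *admissible* if it preserves orientation, top and bottom. A *wall* in $F\times I$ is a proper annulus with one boundary circle in the interior of the top and the other in the interior of the bottom. It is *essential* if these circles are noncontractible, and *vertical* if it has the form $c\times I$.

We use the following facts from [Wa1, §3], for $F\ne S^2$.

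* **(W1)** An admissible homeomorphism is admissibly isotopic to a product $f\times\mathrm{id}$.
* **(W2)** The manifold $F\times I$ is irreducible. A disc or incompressible surface whose boundary lies in the top is parallel into the top. This includes closed incompressible surfaces.
* **(W3)** Consider a disjoint union of essential walls and proper rectangles that meet $\partial F\times I$ in two vertical sides. It can be made vertical by an isotopy fixed on the bottom and on $\partial F\times I$.

To *destabilize* along a wall missing a link, cut along it, cap with thickened discs, and discard empty components. Kuperberg [Ku1] proved that every virtual link has an irreducible representative, unique up to admissible homeomorphism, and that it has least genus. Here *irreducible* means that each connected piece is one of the following:

* a non-split classical link in $S^2\times I$;
* a link in positive genus whose exterior is irreducible and contains no essential wall.

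For a knot, this just says that no essential wall misses it.

Let $\mathcal P$ be a disjoint union of essential walls, and let $C$ be an essential wall transverse to it. Call an arc *spanning* if it joins bottom to top. If $C\cap\mathcal P$ consists of spanning arcs, then $C$ and $\mathcal P$ can be made vertical simultaneously. Indeed, straighten $\mathcal P$, make the arcs vertical by an isotopy preserving $\mathcal P$, and apply (W3) to the pieces. Any knot or arc present is carried along.

A *pocket* is a region of parallelism $W$ between a subsurface $\Delta\subset C$ and a subsurface $\Delta'$ of a wall $P\subset\mathcal P$. We require that $W$ has frontier $\Delta\cup\Delta'$, misses $\partial F\times I$, and has interior disjoint from $\mathcal P$. Pushing $\Delta'$ across $W$ and past $\Delta$ reduces the number of components of $C\cap\mathcal P$. Using the inverse isotopy, we regard this as a move of $C$.

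If some component of $C\cap\mathcal P$ is not a spanning arc, there is a pocket. To find it, use the first case that applies.

1. Some circle is contractible in $C$. An innermost one bounds discs $\Delta\subset C$ and $\Delta'\subset P$. Together they bound a ball.
2. Some arc has both ends on the top, or both on the bottom. An outermost one in $C$ cuts off discs $\Delta\subset C$ and $\Delta'\subset P$. Their union cuts off a ball.
3. All components are core circles of $C$. Let $\Delta$ be the topmost subannulus of $C$, and let $\Delta'\subset P$ join its lower circle to the top. By (W2), $\Delta\cup\Delta'$ cuts off a solid torus of parallelism. We may equally use the bottom.

In each case, every component of $\mathcal P\setminus\Delta'$ misses the frontier of $W$ and reaches a horizontal face that $W$ misses. So $\mathcal P$ misses the interior of $W$, as required.

A *local ball* for a proper arc $k$ is an interior ball meeting $k$ in one proper subarc. It is *knotted* if that subarc is knotted in the ball.

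**Lemma 1.** Let $k$ be a proper arc with ends on $\partial F\times I$, or a knot meeting $\mathcal P$. Suppose each wall of $\mathcal P$ meets $k$ at most once, and that either

(a) $C$ misses $k$, or

(b) $k$ is an arc with no knotted local ball, and $C$ meets $k$ once.

Then, after moving $C$ by an isotopy preserving $k$, we can make $C$ and $\mathcal P$ vertical simultaneously.

*Proof.* We remove pockets until only spanning arcs remain. In case 3, choose between top and bottom so that $\Delta$ misses $k$.

The frontier of $W$ meets $k$ an even number of times. If it misses $k$, then so does $W$, since $k$ is connected and cannot lie in the interior of $W$. Otherwise we are in (b), $W$ is a ball, and $k\cap W$ is one arc from $\Delta$ to $\Delta'$. This arc is unknotted by hypothesis. In either case the push across $W$ can be chosen to preserve $k$. ∎

## 3. Proof of Theorem A

A *model* is a pair $(F,k)$, where $F$ has exactly two boundary circles and $k\subset F\times I$ is a proper arc joining the two vertical boundary annuli. We consider models up to admissible homeomorphism. By (W1), a generic projection gives a well-defined long virtual knot $[k]$.

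A model is *irreducible* if no essential wall misses $k$. A diagram $D$ is *cellular* if its regions, the components of $F\setminus(D\cup\partial F)$, are discs. Since $D\cup\partial F$ is connected, a region that is not a disc contains a curve noncontractible in $F$. Hence every diagram of an irreducible model is cellular.

The next lemma is a version of Kuperberg's theorem. Chrisman [Ch] proves one for a different notion of model.

**Lemma 2.** Each $A\in\mathcal L$ has a unique irreducible model. It is the unique model of genus $h(A)$.

*Proof.* Destabilizing along an essential wall lowers the genus. A model with Gauss diagram $D$ destabilizes, along curves in its regions, to the cellular model of $D$, which $D$ determines. Every Reidemeister move can be performed on some surface [CKS]. So all models of $A$ are connected by destabilizations and their inverses.

Given two destabilizations of one model, make both walls vertical by Lemma 1(a). The two results then carry the same Gauss diagram, so both destabilize to its cellular model. Newman's diamond lemma gives a unique irreducible model. A model of least genus is irreducible. ∎

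**Lemma 3.** Glue the irreducible models of $A_1,\dots,A_n$ in a row, where $n\ge1$. The result is irreducible. If some $\epsilon(A_i)=1$, then gluing them cyclically gives an irreducible representative of the closure, and so
$$g(\widehat{A_1\cdots A_n})=\sum_i h(A_i)+1.\tag{1}$$

*Proof.* The gluing walls meet the arc or knot once, so they are essential. Suppose an essential wall $C$ misses the arc or knot. By Lemma 1(a), make $C$ and the gluing walls vertical. The pieces are still irreducible models of the $A_i$, so their diagrams are cellular.

In each piece, a boundary circle minus its endpoint borders exactly one region. So each gluing joins two disc regions along one open arc. In the linear case, the discs are joined in chains.

In the cyclic case, a chain can close up only if every piece has a region bordering both of its boundary circles. Cutting such a piece along an arc in that region gives a surface of the same genus with one boundary circle. So a closed chain would force all $\epsilon(A_i)=0$.

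Thus in both cases all regions of the glued diagram are discs. But $C$ projects to a noncontractible curve in one of them, a contradiction. ∎

Lemma 3 shows that $h$ is additive. If $\epsilon(A)=\epsilon(B)=0$, then $\gamma(AB)\le\gamma(A)+\gamma(B)=h(AB)$. Otherwise (1) gives $\gamma(AB)\ge g(\widehat{AB})=h(AB)+1$. Together with the case $n=1$ of (1), this proves A(1). Equation (1) also proves A(3) when $m\ge1$.

**Lemma 4.** Let $G$ have one boundary circle and genus $\gamma(A)\ge1$, and let $k\subset G\times I$ represent $A$.

(i) No essential wall misses $k$, even a boundary-parallel one.

(ii) If the diagram of $k$ misses a proper arc $\alpha\subset G$ that is not boundary-parallel, then $\epsilon(A)=1$.

*Proof.* (i) Straighten such a wall by (W3), which fixes the ends of $k$. Destabilizing then lowers the genus, which is impossible.

(ii) Suppose $\partial\alpha$ does not separate the ends of the diagram in $\partial G$. Then $\alpha$ and a boundary arc form a noncontractible curve missing the diagram, contrary to (i). So $\partial\alpha$ separates the ends. The diagram joins these ends, so $\alpha$ is nonseparating. Cutting along $\alpha$ gives a model of genus $\gamma(A)-1$. ∎

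Now let $A_1,\dots,A_n$ be non-classical, and choose $k_i\subset G_i\times I$ as in Lemma 4. We build a knot $k\subset\Sigma\times I$ representing the closure of their product.

* If $n=2$, put $\Sigma=G_1\cup G_2$ and $k=k_1\cup k_2$.
* If $n\ge3$, take a sphere $S$ with $n$ holes along its equator, and attach the $G_i$ to the holes. Join $k_j$ to $k_{j+1}$ by the *seam* $s_j\times\{1/2\}$, where $s_j$ is the equatorial arc between these holes. Indices are taken modulo $n$.

In both cases $\Sigma$ has genus $\sum\gamma(A_i)$. Let $\mathcal P$ be the union of the walls $Q_i=\partial G_i\times I$. It is a single wall if $n=2$. Each $Q_i$ meets $k$ in two points, its *punctures*.

**Lemma 5.** If some essential wall misses $k$, then there is one, $C$, with the following properties. The intersection $C\cap\mathcal P$ is a nonempty union of spanning arcs, and the bottom curves of $C$ and $\mathcal P$ form no bigon.

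*Proof.* Choose $C$ to minimize the number of components of $C\cap\mathcal P$.

Suppose there is a pocket $W$. It meets $k$, by minimality. By parity, $\Delta'$ contains both punctures of its wall. Then $k\cap W$ is an arc joining them whose interior misses $\mathcal P$. So it is some $k_i$, and $W\subset G_i\times I$. The frontier of a regular neighbourhood of $Q_i\cup W$ in $G_i\times I$ is now an essential wall missing $k_i$. This contradicts Lemma 4(i).

So there is no pocket, and all intersections are spanning arcs. There is also no bigon: after simultaneous straightening, an innermost bigon times $I$ would be a pocket.

Finally, $C$ cannot lie in $G_i\times I$, by Lemma 4(i). It cannot lie in $S\times I$, since it would separate the holes and therefore meet a seam. ∎

**Proof of A(2).** If some twist has both values of $\epsilon$ equal to $1$, then (1) gives genus $\gamma(A_1)+\gamma(A_2)-1$.

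Conversely, suppose the genus is less than $\gamma(A_1)+\gamma(A_2)$. By [Ku1], Lemma 5 applies. Straighten $C$ by an isotopy preserving $\mathcal P$. The two punctures trace out a braid in $\mathcal P$, so afterwards the two halves of $k$ represent a twist $(A_1',A_2')$. The projection of $C$ meets each $G_i$ in arcs that miss the diagram and are not boundary-parallel. Lemma 4(ii) gives $\epsilon(A_1')=\epsilon(A_2')=1$. ∎

**Proof of A(3) for $m=0$.** Suppose the genus is less than $\sum\gamma(A_i)$, and take $C$ from Lemma 5. We show that $C$ can be straightened without twisting.

A path in $S\times I$ missing the seams spells a word in the free group on letters $u_j,d_j$. It records $u_j^{\pm1}$ when it passes over the $j$th seam, and $d_j^{\pm1}$ when it passes under it. The sign records the direction across the equator. The resulting group element is invariant under homotopy rel endpoints in the complement of the seams.

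The vertical lines through the punctures cut $Q_i$ into two squares. The punctures divide these lines into four half-lines, labelled $u_{i-1},d_{i-1},u_i,d_i$. Move $C$, preserving $k$ and $\mathcal P$, to minimize its intersections with all these half-lines. Read each arc $v$ of $C\cap Q_i$ upwards. Its word $w(v)$ has three properties.

* It is reduced. Otherwise we could remove a bigon in one of the squares.
* It does not begin with a $d$-letter or end with a $u$-letter. Otherwise we could remove a corner triangle by sliding an endpoint.
* If nonempty, it involves both indices $i-1$ and $i$. Otherwise $v$ misses one vertical line and lies in a once-punctured square. There it is isotopic, with sliding ends, to a vertical segment. So $w(v)$ is a $d$-word followed by a $u$-word, and it is empty by the second property.

Every such $v$ is a side of a rectangle of $C\cap(S\times I)$. Let $v'\subset Q_j$ be the opposite side. Let $b$ and $t$ be the bottom and top sides, directed from $v$ to $v'$. Then
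$$w(v')=w(b)^{-1}\,w(v)\,w(t),$$
where $w(b)$ and $w(t)$ denote reduced words in the $d$-letters and $u$-letters respectively.

Suppose $w(v)$ is nonempty. It begins with a $u$-letter and ends with a $d$-letter, so the right side is reduced. The second property for $v'$ forces $w(b)=w(t)=1$. The third then gives $\{i-1,i\}=\{j-1,j\}$, and hence $i=j$, because $n\ge3$.

The arcs $s_1,\dots,s_n$ cut $S$ into two discs. Since $w(b)=1$, the arc $b$ is homotopic rel endpoints into one of them. Both its ends lie on $\partial G_i$, so $b$ is boundary-parallel. This gives a bigon, contrary to Lemma 5.

So all the words $w(v)$ are empty. We can therefore make the arcs vertical within their squares, keeping $k$ fixed. Apply (W3) in some $G_i\times I$ that $C$ meets. Lemma 4(ii) gives $\epsilon(A_i)=1$, contrary to $m=0$. ∎

## 4. Proof of Theorem B

**Step 1: factorizations of $A$ have bounded length.** We use the finiteness theorem of Freedman and Freedman [FF]. In a fixed compact 3-manifold, every sufficiently large family of disjoint incompressible surfaces of bounded first Betti number, none a boundary-parallel disc or annulus, contains two parallel members.

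Suppose $A=A_1\cdots A_n$ with nontrivial factors. By Lemmas 2 and 3, the irreducible model of $A$ contains the $n-1$ gluing walls. They give disjoint pairs of pants in the exterior of $k$.

These pants are incompressible. Indeed, each essential simple curve in one of them is parallel to its top curve, to its bottom curve, or to a meridian of $k$. The first two are noncontractible in $F\times I$. A disc in the exterior bounded by the third would give a sphere meeting $k$ once, which is impossible.

If two pants are parallel, the model between their walls is a straight arc in a thickened annulus. So some product $A_{i+1}\cdots A_j$ is trivial. By the Corollary, a trivial product has trivial factors, a contradiction.

Hence there is a maximal number $\ell(A)$ of nontrivial factors, and prime factorizations exist.

**Step 2: local knots.** Let $V$ be a local ball in an irreducible model. Write $J_V$ for its knot type, and $k_V$ for the arc obtained by untying it. Shrinking $V$ and sliding it to either end of $k$ gives
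$$[k]=J_V[k_V]=[k_V]J_V.$$
Thus classical knots are central. Since $h$ is additive, tying and untying local knots preserve irreducibility.

We need a surgery observation.

**(S)** *Let $V$ be a knotted local ball and $T$ a surface transverse to $\partial V$. Suppose a disc $\Delta\subset T$ meets $\partial V$ exactly in $\partial\Delta$ and meets $k$ at most once. Then some knotted local ball has boundary that misses $\partial V$ and meets $T$ in fewer circles than $\partial V$ does.*

To see this, surger $\partial V$ along $\Delta$. Each resulting sphere meets $k$ an even number of times and at most three times. So it bounds a local ball or a ball missing $k$. If $\Delta\subset V$, these two balls subdivide $V$, and one is knotted. Otherwise one of them contains $V$ and is knotted. A small push gives the required position.

Call $A$ *pure* if its irreducible model has no knotted local ball. Let $\mathcal F$ be the set of pure elements. By Lemma 3, factors of pure elements are pure.

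Products of pure elements are also pure. Suppose the glued model had a knotted local ball. Its boundary meets the gluing wall in contractible circles. Repeated use of (S) would then give a knotted local ball in one of the halves.

**Step 3: each $A$ is uniquely $JA_0$ with $J\in\mathcal C$ and $A_0\in\mathcal F$.** Existence follows from Step 1. We prove uniqueness by induction on $\ell(A)$. It is clear when $A$ is pure, so suppose $A$ is not pure.

For a knotted local ball $V$, write $[k_V]=J'A_0$, uniquely by induction. Put $N(V)=(J_VJ',A_0)$. By Lemma 2, every expression for $A$ is of the form $N(V)$. It remains to show that $N(V)=N(V')$ for any two knotted local balls.

If the balls are disjoint, untie both. If they are nested, untie the inner one and then the outer one. In either case the inductive uniqueness gives $N(V)=N(V')$.

Otherwise $\partial V'$ contains two innermost discs with disjoint interiors, and one meets $k$ at most once. By (S), there is a knotted local ball $V^*$ whose boundary misses $\partial V$ and meets $\partial V'$ in fewer circles. Induction on the number of circles gives $N(V)=N(V^*)=N(V')$.

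Therefore $\mathcal L\cong\mathcal C\times\mathcal F$.

**Step 4: $\mathcal F$ is free.** Suppose $AB=A'B'$ in $\mathcal F$. The irreducible model of this product contains a gluing wall for each factorization. By Lemma 1(b), make both vertical.

We obtain one Gauss diagram with two cut points, neither of which is spanned by a chord. Cutting at one gives $(A,B)$, and cutting at the other gives $(A',B')$. Let $E$ be the part between them. After possibly exchanging the two factorizations, we have
$$A'=AE,\qquad B=EB'.$$
If $A$ and $A'$ are prime, then $E$ is trivial, so $A=A'$ and $B=B'$. By induction, prime factorization in $\mathcal F$ is unique, including its order. By Step 3, the primes in $\mathcal F$ are exactly the non-classical primes. ∎

## 5. Proof of Theorem C(1)

The size of a diagram is its number of crossings plus its number of components.

**Proposition 6.** There is a nondeterministic polynomial-time algorithm with the following property. For every virtual link diagram some run accepts, and every accepting run outputs a diagram of the irreducible representative.

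This proves C(1), since one certificate serves for both yes and no answers. The output determines the genus, and the link is classical exactly when the genus is zero. The link is trivial exactly when every piece is a classical unknot, and unknot recognition is in NP ∩ coNP [HLP, L].

We treat each connected piece $D$ of the Gauss diagram separately. Draw it cellularly on a closed surface $\Sigma$, and let $L$ be the resulting link in $\Sigma\times I$. If $\Sigma$ is a sphere, work in $S^3$ instead. Triangulate the exterior $X$ in polynomial time, with the vertical segment at each crossing an edge path.

### Certifying a reduction

Repeatedly cutting along normal surfaces could make the triangulations too large. Instead we delete crossings, following the parity projections of Manturov [Man] and Boden and Rushworth [BR].

**Lemma 7.** Each of the following surfaces $C\subset X$ yields an equivalent diagram, obtained from $D$ by deleting at least one crossing:

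(a) a separating wall or sphere with components of $L$ on both sides;

(b) a nonseparating wall;

(c) when $\Sigma\ne S^2$, a sphere bounding a ball that contains $L$.

If $C$ is given by normal coordinates, its type can be checked and the new diagram computed in polynomial time.

*Proof.* (a) The virtual link is the split union of the two sublinks. Delete the crossings between them. There is at least one, since $D$ is connected.

(b) Take the double cover $\widetilde\Sigma\times I$ dual to $C$. It consists of two copies of $\Sigma\times I$ cut along $C$. Let $L'$ be the copy of $L$ in one of them. Destabilizing along the lifts of $C$ shows that $L'$ represents the same virtual link as $L$.

(c) Lift the ball to any connected double cover. This again gives an equivalent link $L'$.

In (b) and (c), the Gauss diagram of $L'$ is a subdiagram of $D$. If no crossing were lost, the graph $D$ would lift to $\widetilde\Sigma$. This is impossible, because $\pi_1D\to\pi_1\Sigma$ is onto.

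The algorithm of [AHT] finds the components of a normal surface, with their normal coordinates and topological types, in polynomial time. Separation properties are read from mod 2 intersection numbers with edge paths. In (a) and (b), we delete exactly the crossings whose vertical segments meet $C$ an odd number of times. In (c), we compute one component of the preimage of $C$ and find the link components it encloses. ∎

**Lemma 8.** If $(\Sigma,L)$ is not irreducible, some fundamental normal surface is as in Lemma 7.

*Proof.* If $X$ is reducible, it contains a fundamental essential sphere, since it contains no projective plane [M1, §4.1]. This sphere has type (a) or (c).

Otherwise $\Sigma$ has positive genus, $X$ is irreducible and boundary-irreducible, and $X$ contains an essential wall. Essential walls are incompressible and boundary-incompressible.

If nonseparating walls exist, choose a normal wall $C$ of least weight among them. If not, choose $C$ of least weight among all essential walls. In the second case $C$ has type (a), since an empty side would contain a nonseparating wall.

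Suppose $C$ is not fundamental. Then $C=C_1+C_2$ with both summands connected. We use [M1, Theorem 4.1.36]: in an irreducible, boundary-irreducible manifold, such summands of a least-weight incompressible, boundary-incompressible surface are incompressible, and are not spheres, projective planes or discs. So $\chi(C_1)=\chi(C_2)=0$. A summand meeting both top and bottom is therefore an essential wall of smaller weight.

A proper surface missing the top or the bottom is zero in $H_2(\Sigma\times I,\partial;\mathbb Z/2)$. If $C$ is nonseparating, one summand is nonzero in this group. That summand is a smaller nonseparating wall, a contradiction.

In the second case, each summand misses the top or the bottom. One of them then has exactly the top circle of $C$ as its boundary, so it is a Möbius band. But it is null-homologous mod 2 and hence two-sided, again a contradiction. ∎

Fundamental surfaces have normal coordinates of polynomial bit length [HLP]. So the algorithm can guess and verify a sequence of reductions. Each deletes a crossing, so there are at most linearly many. It remains to certify that the final pieces are irreducible.

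### Certifying irreducibility

Lackenby [L, Theorems 1.5 and 1.6] proved that the following problems are in NP.

* Given a triangulated compact orientable 3-manifold, an integral 1-cocycle and an integer, both in binary, decide whether the Thurston norm of the dual class equals that integer.
* Given a triangulated compact orientable 3-manifold with toroidal boundary and $b_1>0$, decide whether it is irreducible.

The second result handles the pieces in $S^3$. For positive genus, let $Z$ be the exterior of $L$ in $\Sigma\times S^1$, obtained by gluing the top of $X$ to its bottom. The glued fibre $\Sigma$ is incompressible, so $Z$ is irreducible exactly when $X$ is. Thus irreducibility of $X$ can be certified. We must still exclude essential walls.

Let $x$ be the Thurston seminorm. Let $\Lambda\subset H^1(Z;\mathbb Z)$ consist of the classes vanishing on $\partial Z$.

**Lemma 9.** A nonseparating wall misses $L$ if and only if some $z\in\Lambda$ satisfies $x(z)=0$ and $z|_\Sigma\ne0$.

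*Proof.* The two boundary curves of such a wall are homotopic in $\Sigma$, hence isotopic. So the wall closes up to a torus in $Z$, and its dual class is as required.

Conversely, represent $z$ by an oriented surface whose components have $\chi\ge0$. Its boundary is null-homologous on each boundary torus. Cap off contractible boundary curves, innermost first, and then join adjacent oppositely oriented curves by annuli. This gives a union of spheres and tori with the same intersection with the fibre.

Surger along discs in the fibre until all intersection curves are noncontractible. Now cut along the fibre. Every piece with boundary is an annulus. The total bottom boundary is dual, up to sign, to $z|_\Sigma\neq0$. An annulus with both ends on the bottom contributes zero to this class. So some piece is a wall with homologically nontrivial bottom curve. ∎

**Lemma 10.** The condition in Lemma 9 can be decided in polynomial time from polynomially many values of $x$.

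*Proof.* Compute a basis $e_1,\dots,e_b$ of $\Lambda$ by integer linear algebra. By Thurston [Th], we have $x=\max_{w\in\mathcal W}w$ for a finite symmetric set $\mathcal W$ of integral linear functionals. Put $R=2\max_i x(e_i)+1$, so that $|w(e_i)|\le(R-1)/2$. For $z\in\Lambda$,
$$x\Big(R^bz+\sum_iR^{b-i}e_i\Big)=\max_{w\in\mathcal W}\Big(R^bw(z)+\sum_iR^{b-i}w(e_i)\Big).$$
The last sum has absolute value less than $R^b/2$. So a maximizing $w$ satisfies $w(z)=x(z)$. Moreover, the numbers $w(e_i)$ are the last $b$ balanced base-$R$ digits of the maximum. One query therefore finds such a $w$.

Maintain a list of functionals, initially empty. Compute integer vectors forming a rational basis of their common kernel. If $x$ vanishes on all these vectors, this kernel is the null space of $x$. Otherwise take one of them, $z$, with $x(z)>0$, and add the corresponding $w$ to the list. The dimension of the kernel drops, so at most $b$ functionals are added.

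Finally, restrict the null space to $\Sigma$. All numbers involved have polynomial bit length. ∎

Supplying Lackenby's certificate for each queried value now certifies the absence of nonseparating walls.

To treat separating walls, fix a basis of $H^1(\Sigma;\mathbb Z/2)$. Consider the double covers given by the basis elements and by sums of two distinct basis elements. There are polynomially many. We claim that $X$ has an essential wall if and only if $X$, or its preimage in one of these covers, has a nonseparating wall.

A separating essential wall splits $H^1(\Sigma;\mathbb Z/2)$ into two nonzero summands. One of the listed classes has a nonzero component in both. In that cover both sides have connected preimage, so the wall lifts to nonseparating walls.

Conversely, a nonseparating wall in a cover projects to a homotopy in $X$ between noncontractible loops in the top and the bottom. By the annulus theorem [Wa2; J, Chapter VIII], two distinct incompressible boundary components containing such loops are joined by an embedded incompressible annulus. This is an essential wall, which proves the claim.

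Applying Lemmas 9 and 10 to $L$ and to its full preimages in these covers completes the certificate. This proves Proposition 6. ∎

## 6. Proof of Theorem C(2)

Kuperberg [Ku2] proved that the oriented homeomorphism problem for closed oriented triangulated 3-manifolds is elementary recursive. We reduce to that problem.

Trying all certificates in Proposition 6 finds irreducible representatives of both links in exponential time. By [Ku1], it suffices to compare their connected pieces up to admissible homeomorphism. We may assume that the two pieces have the same genus $g$ and the same number of components.

For $g\ge1$, simply gluing top to bottom could lose information, so we first stack copies. Put $N=10g$. For $t\in\mathbb Z$, let $L_t$ be the copy of $L$ in the *slab* $\Sigma\times[t,t+1]$, and give it the colour $t\bmod N$. The quotient is a coloured link $L^{(N)}\subset\Sigma\times(\mathbb R/N\mathbb Z)$.

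**Lemma 11.** Two such irreducible pieces $L,L'$ are admissibly homeomorphic if and only if $L^{(N)}$ and $L'^{(N)}$ are related by a homeomorphism preserving colours and all orientations.

*Proof.* The forward direction follows from (W1). Conversely, let $f$ carry $L'^{(N)}$ to $L^{(N)}$. The exterior of $L^{(N)}$ is irreducible. So we can isotope $f$, keeping the link fixed, until the images of the integer levels meet the integer levels only in noncontractible curves.

Let $H$ be one such image. Its pieces in the slabs have $\chi\le0$. A piece meeting both faces of a slab has $\chi<0$, since otherwise it would be an essential wall missing a copy of $L$. There are thus at most $2g-2$ such pieces. Hence $H$ lies in a block of $2g$ consecutive slabs.

By (W2), $H$ is isotopic to a fibre. So $f$ lifts to a homeomorphism $\tilde f$ of $\Sigma\times\mathbb R$. Each surface $H_j=\tilde f(\Sigma\times\{j\})$ separates the two ends and lies in a block of $2g$ slabs.

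The region between $H_j$ and $H_{j+1}$ contains only components of colour $j$. So at most one slab lies strictly between their blocks, and the region lies in $4g+1$ consecutive slabs. These slabs have distinct colours. Counting components gives $\tilde f(L'_j)=L_{t_j}$ for a single $t_j\equiv j\pmod N$.

Consecutive regions meet, so $|t_{j+1}-t_j|\le8g<N-1$. Hence $t_{j+1}=t_j+1$, and $\tilde f$ preserves each end.

For large $r$, the image of $\Sigma\times[-r,r]$ is, by (W2), the slab of $L_{t_0}$ with collars attached. Forgetting the other copies gives an admissible homeomorphism from $L'$ to $L$. ∎

For $g=0$, we use the link in $S^3$ itself, with one colour, and recognize unknots separately [HLP]. In all remaining cases we must compare two coloured oriented links in closed manifolds. Their exteriors $E,E'$ are irreducible, have incompressible boundary, and have triangulations of polynomial size.

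Frame each component by its blackboard framing corrected by its self-writhe. Isotopies and orientation-preserving product homeomorphisms preserve this framing.

The pretzel knots $P(3,5,2j+5)$, for $j\ge1$, are hyperbolic [Me] and non-invertible [Tr]. Their determinants differ, so their exteriors are pairwise non-homeomorphic. An orientation-preserving self-homeomorphism of one of these exteriors acts trivially on the homology of its boundary. Indeed, the action has finite order and preserves the longitude up to sign, so it is $\pm1$, and $-1$ would invert the knot.

A *palette* assigns distinct knots from this list to the colours. Given a palette, glue the assigned knot exterior to each boundary torus of $E$ and $E'$, exchanging oriented meridian and longitude. This gives closed oriented manifolds $Y,Y'$. If the original pieces are admissibly homeomorphic, then $Y\cong Y'$ for every palette.

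Call a palette *good* if none of its exteriors is a JSJ piece of $E$ or $E'$. Suppose the palette is good. By uniqueness of the JSJ decomposition, an oriented homeomorphism $Y\to Y'$ can be isotoped to match the attached pieces, colour by colour. It then restricts to a homeomorphism $E\to E'$ preserving oriented meridians. This extends to an equivalence of coloured oriented links. Using Lemma 11 when $g\ge1$, we conclude that the original pieces are admissibly homeomorphic.

Kneser–Haken finiteness bounds the total number of JSJ pieces of $E$ and $E'$ by a number $s$ linear in the number of tetrahedra. Among $s+1$ disjoint palettes, taken from the start of the list, at least one is good. So the pieces are equivalent if and only if $Y\cong Y'$ for all these palettes.

This requires polynomially many calls to Kuperberg's algorithm, each on triangulations of polynomial size. Theorem C(2) follows. ∎
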